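\documentclass[prd,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pb}{\bar\partial}
\newcommand{\dsb}{\dot{\bar\sigma}}

\begin{document}

\title{Covariant and Continuous Generalized BMS Angular Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Angular momentum at null infinity depends on a parameter $\alpha$. The generalized BMS algebra selects $\alpha=0$, whereas continuity under small deformations of the cut selects $\alpha=1$. We construct generalized BMS charges that are covariant and continuous on all cuts. They reduce to $\alpha=1$ for Lorentz generators and to $\alpha=0$ when the shear is electric. We classify all covariant quadratic shear corrections to the charges, local or not, and show that continuity singles out our expression up to one term quadratic in the magnetic shear. Every continuous member of this class is nonlocal on the sphere. We also prove that no local covariant flux for the generalized BMS group reproduces the Bondi mass-loss formula. Finally, we show that the supertranslation-invariant Lorentz charge is unique among covariant quadratic expressions.
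\end{abstract}

\maketitle

Two recent attempts to settle the definition of angular momentum at null infinity have reached different answers. The local definitions in use belong to a family labeled by a number $\alpha$~\cite{COS,EN}. Comp\`ere and Nichols~\cite{CN} argued for $\alpha=0$, because only this value represents the generalized Bondi-Metzner-Sachs (BMS) algebra of supertranslations and sphere diffeomorphisms at spatial infinity~\cite{CL,CFR18,CP,CFR20}. They also proposed an intrinsic angular momentum at finite retarded time and left its uniqueness open. Chen, Paraizo, Wald, Wang, Wang and Yau~\cite{cont} then showed that, unless $\alpha=1$, arbitrarily small wiggles of the cut change the angular momentum by a finite amount. The value $\alpha=1$ is the Dray-Streubel charge~\cite{DS,WZ}, which realizes the ordinary BMS algebra on every cut~\cite{RS24b}. For the generalized group the question has remained unsettled. An obstruction to a covariant symplectic current was found in~\cite{FPS}. One for a covariant Wald-Zoupas potential was announced in~\cite{RS24a}, although its authors now list the existence of such a potential as unknown~\cite{RS26}. The recent super-Lorentz charges of~\cite{CR} are defined at spatial infinity only.

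We show here that generalized BMS covariance and continuity are compatible. We first prove that continuity cannot come from a local covariant flux, as it does for the Dray-Streubel charge, because no such flux exists (I). We then obtain continuous charges from a term that couples the electric and magnetic parts of the shear (II). A classification of all covariant quadratic terms shows that this choice is forced, apart from a term that affects neither the BMS charges nor the charges on electric cuts (III). Both earlier values of $\alpha$ thus follow from a single condition. The same method gives a uniqueness theorem for the intrinsic angular momentum (IV).

We begin with conventions. We set $G=c=1$ and define the shear $C_{AB}$, mass aspect $m$ and angular-momentum aspect $N_A$ as in~\cite{FN}. A solution means a smooth vacuum Bondi expansion. Its shear is free data, and the other coefficients evolve from their values on one cut by equations that are local on the sphere. A generalized BMS generator is
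\begin{equation}
\xi=R^A\partial_A+\left(T+\tfrac u2 D_AR^A\right)\partial_u ,
\end{equation}
with $T$ and $R^A$ arbitrary and smooth. A charge $Q_\xi$, linear in $\xi$, is \emph{covariant} if it is unchanged when a generalized BMS transformation acts simultaneously on $\xi$, the cut and the solution. By uniformization, one such transformation makes the boundary metric round and moves the cut to $u=0$, and it is unique up to the Lorentz group. A covariant charge is therefore the same thing as a Lorentz-invariant expression on the cut $u=0$ of a round frame, and we can work in round frames throughout. Following~\cite{cont}, a charge is \emph{continuous} if, for each solution and each $\xi$, its value on the smooth cut $u=f(x^A)$ is continuous under uniform convergence of $f$.

Let $z=x+iy$ be stereographic, so that the round metric is $2P^{-2}dz\,d\bar z$ with $P=(1+z\bar z)/\sqrt2$. From now on $u$, $T$ and $m$ stand for $Pu$, $PT$ and $P^{-3}m$, and
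\begin{equation}
\sigma=\tfrac12PC_{zz},\qquad N=P^{-2}N_z,\qquad Y=R^z,\qquad \int\equiv\frac1{2\pi}\int dx\,dy .
\end{equation}
A field $\phi$ has weight $(h,\bar h)$ if it transforms under M\"obius maps as the coefficient of $dz^hd\bar z^{\bar h}$. The Lorentz group acts in this way on the cut $u=0$. The weights are $(-\frac12,-\frac12)$ for $u$ and $T$, $(\frac32,-\frac12)$ for $\sigma$, $(\frac32,\frac32)$ for $m$, $(2,1)$ for $N$, and $(-1,0)$ for $Y$. Translations are spanned by $T=1,z,\bar z,z\bar z$, and Lorentz generators form the space $\mathfrak g$ spanned by $Y=1,z,z^2$. For fields $a$ with $h=-\frac12$ and $b$ with $h=\frac32$, the expressions $\partial^2a$, $\partial^3Y$ and
\begin{equation}
D_Y\phi=Y\partial\phi+h\phi\,\partial Y,\qquad L(a,b)=a\,\partial b+3b\,\partial a
\end{equation}
are M\"obius covariant, so they are defined on the whole sphere. They obey
\begin{equation}\label{ids}
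\int YL(a,b)=2\int b\,D_Ya=-2\int a\,D_Yb,\qquad \partial^2D_Ya=D_Y\partial^2a-\tfrac12a\,\partial^3Y .
\end{equation}
We write $\Box=\partial^2\pb^2$. For real $T$, the action of a super-Lorentz generator is $D_RT=2\re D_YT$.

Denote by $\sigma_f$, $m_f$ and $N_f$ the fields on the cut $u=f$, computed in the Bondi frame in which that cut is $u=0$. Then
\begin{equation}
\sigma_f=s-\partial^2f,\qquad s(z)\equiv\sigma(f(z),z).
\end{equation}
Set $\mathcal M_f=m_f+i\im\partial^2\bar\sigma_f$. In these variables, the standard evolution and supertranslation laws~\cite{FN} for a variation $\delta f=\epsilon$ read
\begin{equation}\label{laws}
\delta s=\epsilon\dot\sigma,\qquad
\delta\mathcal M_f=\partial^2(\epsilon\dsb)-\epsilon|\dot\sigma|^2,\qquad
\delta N_f=L(\epsilon,\mathcal M_f)+L(\epsilon\dsb,\sigma_f),
\end{equation}
where the news $\dot\sigma=\partial_u\sigma$ is evaluated on the cut. The family of charges of~\cite{CN} becomes
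\begin{equation}\label{Qalpha}
Q^{(\alpha)}_\xi[f]=\int(T-D_Rf)\,m_f+\re\int\left(YN_f+\alpha\,\bar\sigma_fD_Y\sigma_f\right).
\end{equation}

For BMS generators, $Q^{(1)}$ is continuous because its change between two cuts is the integral of a 3-form. One would like to extend this flux to all generators. Call a 3-form $F_\xi$ on $\mathscr I^+$ a \emph{local flux} if it is linear in $\xi$ and its value at a point depends only on the germs there of $\xi$ and of the coefficients of the Bondi expansion. We allow any dependence on the boundary metric, including through the Geroch tensor.

\emph{(I) No local flux for the generalized BMS algebra is covariant under supertranslations and gives the Bondi loss of four-momentum between arbitrary cuts.}

Suppose that one exists. For a translation $t$, its density must then be $-t|\dot\sigma|^2$. Over a small disc around $z=0$, take the Bondi expansion of Minkowski space in the coordinates reached by the local superrotation $w=e^{2z}$, $U=|w'|u$~\cite{CLong,BT16}. Its shear is given by a Schwarzian derivative,
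\begin{equation}
\sigma=-\tfrac12u\,\{w,z\}=u .
\end{equation}
Extend the free data smoothly to the rest of the sphere, keeping the boundary metric round. The resulting solution is flat over the disc, but its Bondi news there is $\dot\sigma=1$.

Let $g$ be a supertranslation $u\to u+T$ with $T=\sinh2x$ over the disc. It fixes the point $p=\{u=0,z=0\}$ and has unit Jacobian. Since $|w'|T=|w|^2-1$, it acts over the disc as a translation of the Minkowski space with coordinates $(U,w)$. It therefore preserves the germ of the solution at $p$, to all orders in the expansion. (For the shear this is the identity $\partial^2T=T\dot\sigma$.)

Now let $\xi$ have no supertranslation part, and choose over the disc
\begin{equation}
R=\tfrac12\cosh(2x)\,\partial_x+y\sinh(2x)\,\partial_y,\qquad D_RT=\cosh^22x-\sinh^22x=1 .
\end{equation}
Near $p$ we have $g_*\xi=\xi+(D_RT)\partial_u=\xi+\partial_u$. Covariance and locality give $F_\xi(p)=F_{g_*\xi}(p)$, so the flux of the translation $t=1$ vanishes at $p$. Its Bondi value is $-1$, and this contradiction proves (I).

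A local covariant symplectic potential, evaluated on a symmetry variation, is a local covariant flux. Hence no such potential reproduces the mass-loss formula for the generalized BMS group, or for the Weyl-BMS group~\cite{FOPS} that contains it. The argument does not apply if a reference cut is added as an extra field, as is done for other extensions of BMS in~\cite{RS24a}. We will use only the data on the cut itself.

To find continuous charges, decompose the shear into electric and magnetic parts,
\begin{equation}
\sigma=-\partial^2(C+iB).
\end{equation}
The real potentials $C$ and $B$ have weight $(-\frac12,-\frac12)$ and are defined modulo translations. The decomposition is Lorentz covariant. For two potentials define
\begin{equation}
\omega_Y(a,b)=\int\pb^2a\,D_Y\partial^2b,\qquad S_Y(a,b)=\omega_Y(a,b)+\omega_Y(b,a).
\end{equation}
Both forms are Lorentz invariant and vanish if $a$ or $b$ is a translation. Directly from the definitions and~\eqref{ids},
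\begin{align}
\re\int\bar\sigma D_Y\sigma&=\tfrac12\re\left[S_Y(C,C)+S_Y(B,B)\right]+\im\left[\omega_Y(B,C)-\omega_Y(C,B)\right],\label{split}\\
\omega_Y(a,b)&=\int\Box a\,D_Yb+\tfrac12\int b\,\partial^3Y\,\pb^2a .\label{box}
\end{align}
If $Y\in\mathfrak g$, the last term vanishes and $D_Y$ commutes with $\Box$. Then $\omega_Y$ is antisymmetric and $S_Y=0$. This recovers the known fact that the $\alpha$ term of the Lorentz charges vanishes for electric shear~\cite{ADK,EN,CP}.

For general $Y$, the form $S_Y$ has one derivative fewer than $\omega_Y$. Indeed,
\begin{equation*}
\pb^2a\,\partial^3b+\partial^3a\,\pb^2b=\partial\left(\pb^2a\,\partial^2b+\partial^2a\,\pb^2b+\partial\pb a\,\partial\pb b\right)-\pb\left(\partial\pb a\,\partial^2b+\partial^2a\,\partial\pb b\right),
\end{equation*}
so for $Y$ compactly supported in the chart
\begin{equation}\label{S}
S_Y(a,b)=\int\partial Y\left[\tfrac12\pb^2a\,\partial^2b+\tfrac12\partial^2a\,\pb^2b-\partial\pb a\,\partial\pb b\right]+\int\pb Y\left[\partial\pb a\,\partial^2b+\partial^2a\,\partial\pb b\right].
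\end{equation}
A partition of unity for $Y$ gives the first of the two Sobolev estimates
\begin{equation}\label{bounds}
|S_Y(a,b)|\le c_Y\|a\|_{H^2}\|b\|_{H^2},\qquad \|C\|_{H^2}+\|B\|_{H^2}\le c\,\|\sigma\|_{L^2}.
\end{equation}
The second holds when the $\ell\le1$ harmonics of the potentials are removed, because $\partial^2$ multiplies the remaining ones by a constant times $\sqrt{(\ell-1)\ell(\ell+1)(\ell+2)}$.

Our charges are
\begin{equation}\label{Qhat}
\hat Q_\xi=Q^{(0)}_\xi+2\im\omega_Y(B,C),
\end{equation}
where $C$ and $B$ are the potentials of the shear of the cut. In tensor notation, with $C^{\rm e}_{AB}$ and $C^{\rm m}_{AB}$ the electric and magnetic parts of the shear, this amounts to using the aspect
\begin{equation}
\hat N_A=N_A-\tfrac34\,C^{\rm e}_{AB}D_CC_{\rm m}^{BC}-\tfrac14\,C_{\rm m}^{BC}D_BC^{\rm e}_{CA}.
\end{equation}

\emph{(II) The charges $\hat Q_\xi$ are covariant and continuous. More precisely, for a given solution and generator, all smooth cuts in a fixed compact part of $\mathscr I^+$ obey}
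\begin{equation}\label{lip}
\left|\hat Q_\xi[f_1]-\hat Q_\xi[f_2]\right|\le c\,\|f_1-f_2\|_{L^2}.
\end{equation}
\emph{The charges equal $Q^{(1)}_\xi$ for BMS generators and $Q^{(0)}_\xi$ on cuts with electric shear. In a region without news they do not depend on the cut, provided the shear is electric or $\xi$ is a BMS generator.}

Covariance holds because~\eqref{Qhat} is Lorentz invariant. The two reductions follow from~\eqref{split} with $S_Y=0$, and from setting $B=0$. The remaining claims require the exact dependence on the cut.

Call a functional of $f$ a \emph{flux term} if its variation is $\int\epsilon\,F(f(z),z)$ for a smooth density $F$ on $\mathscr I^+$ that vanishes where the news does. Integrating along the straight path from $f_1$ to $f_2$ shows that a flux term obeys~\eqref{lip}. By~\eqref{laws}, two examples are given by
\begin{equation}\label{flux1}
\delta\int Tm_f=\int\epsilon\left[\re(\dsb\,\partial^2T)-T|\dot\sigma|^2\right],\qquad
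\delta\int\bar sD_Ys=\int\epsilon\left[\dsb D_Y\sigma-\dot\sigma D_Y\bar\sigma\right].
\end{equation}
Here $D_Y\sigma$ is computed at fixed $u$, and we used $D_Ys=D_Y\sigma+\dot\sigma\,Y\partial f$.

A third example is the complex charge
\begin{equation}
K_Y[f]=\int\left(YN_f-2\mathcal M_fD_Yf\right),
\end{equation}
of the kind familiar from the Newman-Penrose formalism~\cite{BT13}. In its variation the terms $\mathcal M_fD_Y\epsilon$ cancel, and~\eqref{ids} gives
\begin{align}
\delta K_Y&=-2\int\epsilon\,\dsb\left[D_Y\sigma_f+\partial^2D_Yf-\dot\sigma D_Yf\right]\nonumber\\
&=-2\int\epsilon\,\dsb\left[D_Y\sigma+\tfrac12u\,\dot\sigma\,\partial Y-\tfrac12u\,\partial^3Y\right]_{u=f}.\label{flux2}
\end{align}
All derivatives of $f$ have dropped out. The densities in~\eqref{flux1} and~\eqref{flux2} are smooth on the whole sphere, since $D_Y+\frac12u\,\partial Y\,\partial_u$ is M\"obius covariant.

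Write $s=-\partial^2(C_s+iB_s)$. The potentials of $\sigma_f$ are $C_s+f$ and $B_s$, and $\im\mathcal M_f=\Box B_s$. Therefore
\begin{equation}
Q^{(0)}_\xi[f]=\int Tm_f+\re K_Y-2\im\int\Box B_s\,D_Yf .
\end{equation}
The last term is the only one that is not a flux term. By~\eqref{box} it equals $-2\im\omega_Y(B_s,f)+\im\int f\,\partial^3Y\,\pb^2B_s$, and the correction $2\im\omega_Y(B_s,C_s+f)$ cancels the first piece. Applying~\eqref{split} to $s$ in order to rewrite $2\im\omega_Y(B_s,C_s)$, we find
\begin{align}
\hat Q_\xi[f]={}&\int Tm_f+\re K_Y+\re\int\bar sD_Ys+\im\int f\,\partial^3Y\,\pb^2B_s\nonumber\\
&+\im S_Y(B_s,C_s)-\tfrac12\re\left[S_Y(C_s,C_s)+S_Y(B_s,B_s)\right].\label{exact}
\end{align}
The first three terms are flux terms. The others obey~\eqref{lip} by~\eqref{bounds}, because $\|s_1-s_2\|_{L^2}\le c\|f_1-f_2\|_{L^2}$. Without news, $s$ does not depend on $f$, so only the fourth term can vary. It vanishes if $B_s=0$ or $Y\in\mathfrak g$. This proves (II).

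In a nonradiative region with electric shear, the cut can thus be dropped from the covariance condition. Its infinitesimal form is then the anomaly-free algebra of~\cite{CFR20,CN}. In particular, the charges vanish on every cut of Minkowski space in every generalized BMS frame.

We next ask how much freedom remains. Replace the $\alpha$ term in~\eqref{Qalpha} by an arbitrary real quadratic form $A_R$ in the shear of the cut. We require it to be linear in $R$ and continuous in the $C^\infty$ topology, but it can be nonlocal. This class includes any functional of the shear that contains no dimensionful constant and is twice differentiable at $\sigma=0$, since such a functional is homogeneous of degree two.

\emph{(III) The charge $Q=Q^{(0)}+A$ is covariant if and only if}
\begin{equation}\label{family}
Q_\xi=\hat Q_\xi+\re\left[\lambda_1\omega_Y(C,C)+\lambda_2\omega_Y(B,C)+\lambda_3\omega_Y(C,B)+\beta\,\omega_Y(B,B)\right]
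\end{equation}
\emph{for complex constants $\lambda_i$ and $\beta$. It is also continuous if and only if $\lambda_1=\lambda_2=\lambda_3=0$. In that case $A$ is nonlocal for every $\beta$.}

We use two published results. First, consider the smooth fields of weight $(h,\bar h)$ with $1-2h$ and $1-2\bar h$ positive integers. The polynomials of degree at most $-2h$ in $z$ and $-2\bar h$ in $\bar z$ form an irreducible invariant subspace, and the quotient is irreducible~\cite{GGV}. Thus $\mathfrak g$, the quotient $\mathfrak X/\mathfrak g$ of the space $\mathfrak X$ of all $Y$, and the space $W$ of complex potentials modulo translations are irreducible. They are Casselman-Wallach representations of $PSL(2,\mathbb C)$, being subquotients of smooth principal series.

Second, for irreducible Casselman-Wallach representations $V$ of $SO(4,\mathbb C)$ and $V'$ of $SO(3,\mathbb C)$, the continuous $SO(3,\mathbb C)$-invariant bilinear forms on $V\times V'$ span at most one dimension~\cite[Theorem B]{SZ}. (See~\cite{Oksak,Loke} for earlier work on this case.) Here $SO(4,\mathbb C)=[SL(2,\mathbb C)\times SL(2,\mathbb C)]/\mathbb Z_2$, and $SO(3,\mathbb C)$ is its diagonal subgroup. Taking $V$ to be the completed tensor product of $W$ with itself, we see that each of $\mathfrak g\times W\times W$ and $(\mathfrak X/\mathfrak g)\times W\times W$ carries at most one continuous invariant trilinear form, up to scale.

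The form $\omega$ is nonzero on the first space, where it equals $\int\Box a\,D_Yb$. The form $S$ is defined on the second space and is nonzero by~\eqref{Sf} below. Given any invariant form on $\mathfrak X\times W\times W$, we can subtract a multiple of $\omega$ to make it vanish on $\mathfrak g$, and the remainder is a multiple of $S$. The form is therefore a combination of $\omega_Y(a,b)$ and $\omega_Y(b,a)$. Now $A$ is the real part of a unique expression that is complex linear in $Y$, and this expression is invariant whenever $A$ is. Applying the preceding result to its $CC$, $BC$ and $BB$ parts gives~\eqref{family}.

The $\beta$ term equals $\frac12\re[\beta S_Y(B_s,B_s)]$ and is continuous by~\eqref{bounds}. To exclude the other terms we use oscillating cuts, as in~\cite{cont}:
\begin{equation}
f_n=n^{-1}\chi(x,y)\cos nx ,
\end{equation}
with $\chi$ real, smooth and compactly supported. Each of $\partial^2f_n$, $\pb^2f_n$ and $\partial\pb f_n$ equals $-\frac14n^2f_n+O(1)$. For compactly supported $Y$, Eq.~\eqref{S} then gives
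\begin{equation}\label{Sf}
S_Y(f_n,f_n)=\frac{n^2}{16}\int\chi^2\,\pb Y+O(n).
\end{equation}
In Minkowski space with $\sigma=0$ we have $Q-\hat Q=\frac12\re[\lambda_1S_Y(f_n,f_n)]$, so continuity requires $\lambda_1=0$.

Next take a solution with $\sigma=u\,\nu(z)$ near $u=0$, where $\nu$ is compactly supported. Then $s=\nu f_n$, and continuity requires
\begin{equation}\label{test}
\re\left[(\lambda_2-\lambda_3)\,\omega_Y(B_s,C_s+f_n)+\lambda_3S_Y(B_s,C_s+f_n)\right]\to0 .
\end{equation}
Choose $Y=1$, and $\nu=ix$ on the support of $\chi$. Then $S_Y=0$, and $\omega_Y(B_s,C_s)=\frac i2\int\bar sD_Ys$ tends to zero because it is a flux term. Since $\Box B_s=\im\partial^2\bar s=-\frac14(\partial_x^2-\partial_y^2)(xf_n)$, integration by parts gives
\begin{equation}
\omega_Y(B_s,f_n)=-\frac1{16}\int\left[3(\partial_xf_n)^2-(\partial_yf_n)^2-2i\,\partial_xf_n\,\partial_yf_n\right]\to-\frac3{32}\int\chi^2 .
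\end{equation}
Together with the choice $Y=i$, this forces $\lambda_2=\lambda_3$.

Lastly choose $Y$ compactly supported, and $\nu=i$ on the support of $\chi$. Then $s=-i\partial^2(4n^{-2}f_n)+O(n^{-2})$. By~\eqref{bounds}, both $C_s$ and $B_s-4n^{-2}f_n$ are $O(n^{-2})$ in $H^2$ modulo translations, while $\|f_n\|_{H^2}=O(n)$. Equation~\eqref{Sf} gives $S_Y(B_s,C_s+f_n)\to\frac14\int\chi^2\,\pb Y$, and~\eqref{test} forces $\lambda_3=0$.

It remains to prove nonlocality. A local quadratic form has no cross term between shears with disjoint supports. Take $\sigma_1=-\partial^2C_1$, with $C_1$ real and supported in a disc. Take $\sigma_2$ with potential $C_2+iB_2=2i\bar z^2$ on a larger disc, where $\sigma_2$ therefore vanishes. For every $\beta$ the cross term is $2\im\omega_Y(B_2,C_1)=-2\im\int Y\partial^3C_1$, which is not identically zero. This completes the proof of (III).

The family~\eqref{Qalpha} has $\lambda_1=\alpha$ and $\lambda_2=i(2-\alpha)$, so none of its members is continuous for all generators. The surviving $\beta$ term vanishes for Lorentz generators and on electric cuts. A term of that type also appears in the aspect used at spatial infinity in~\cite{CR}.

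We turn to the intrinsic angular momentum. As in~\cite{COS,CN,CWWY}, we subtract the supermomentum associated with $D_RC$. In the frame adapted to the cut, our definition is
\begin{equation}\label{Jint}
\hat{\mathcal J}_R=\re\int YN+2\im\omega_Y(B,C)-\int m\,D_RC .
\end{equation}
The $\ell\le1$ harmonics of $C$ now matter. They specify an origin, and they must be transformed with the rest of $C$ under boosts~\cite{JP}. On the cut $u=f$ we use $C=C_s+f$, holding the $\ell\le1$ harmonics of $C_s$ fixed. For Lorentz generators, \eqref{Jint} is the charge of Chen, Wang, Wang and Yau~\cite{CWWY}, whose continuity for rotations was proved in~\cite{cont}. On electric cuts it is the super-Lorentz expression of~\cite{CN}.

\emph{(IV) The charge $\hat{\mathcal J}_R$ is continuous for every smooth $R$. For Lorentz generators, consider all expressions $\re\int YN+A_R(m,C,B)$, where $A_R$ is linear in $R$ and is a $C^\infty$-continuous, Lorentz-invariant quadratic form in $m$, $C$, and $B$ modulo translations. Among them, $\hat{\mathcal J}_R$ is the only one that is independent of the cut in every solution without news.}

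If $\xi$ is the generator with $T=0$, then $\hat{\mathcal J}_R[f]=\hat Q_\xi[f]-\int m_fD_RC_s$. By~\eqref{laws}, $m_f=\mu_f-\Box C_s$, where $\delta\mu_f=-\epsilon|\dot\sigma|^2$. The term $\int\mu_fD_RC_s$ is continuous by~\eqref{bounds}. So is
\begin{equation}
\int\Box C_s\,D_RC_s=\re S_Y(C_s,C_s)-\re\int C_s\,\partial^3Y\,\pb^2C_s ,
\end{equation}
which proves the first claim. Without news, $m_f$ and $C_s$ do not depend on $f$. For Lorentz generators neither does $\hat Q_\xi$, so $\hat{\mathcal J}_R$ is independent of the cut.

Let $\Delta_R$ be the difference between two expressions with this property. Moving the cut leaves $m$ and $B$ fixed and shifts $C$ arbitrarily, so $\Delta_R$ depends only on $m$ and $B$. As before, we can take it to be complex linear in $Y\in\mathfrak g$. Its $BB$ part vanishes, because the only invariant form on $\mathfrak g\times W\times W$ is antisymmetric.

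For the other parts, let $\mathcal P$ be the space of complex mass aspects. It contains $\Box W\cong W$, and the quotient is the space of four-momenta. We claim that every invariant form $\eta$ on $\mathfrak g\times\mathcal P\times W$ vanishes. For $m\in\Box W$ it must equal $\kappa\int m\,D_Yb$ for some constant $\kappa$. The difference $\eta-\kappa\int m\,D_Yb$ therefore defines an equivariant map from the space of all potentials $b$ to a finite-dimensional representation. Such a map annihilates all harmonics of large $\ell$. On the round sphere, the boost $R^A=D^An_i$, with $n_i$ an $\ell=1$ harmonic, sends a harmonic $b_\ell$ to a function whose $\ell-1$ part is $(\ell+2)(n_ib_\ell)_{\ell-1}$. By descent in $\ell$, the map annihilates every harmonic. Thus $\eta=\kappa\int m\,D_Yb$. Since $\eta$ vanishes when $b$ is a translation, $\kappa=0$.

The claim removes the $mB$ part of $\Delta_R$. It also shows that the $mm$ part depends only on the four-momentum. No Lorentz-covariant bivector is quadratic in a single four-vector, so $\Delta_R=0$ and (IV) is proved.

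The remaining choice of origin is the one familiar from special relativity. Adding a translation $t$ to $C$ changes the Lorentz charges $\hat{\mathcal J}^{\mu\nu}$ by $-\int m\,D_Rt$, which is the usual orbital term. When the Bondi momentum $p^\mu$ is timelike, the spin
\begin{equation}
\Sigma_\mu=\frac{\epsilon_{\mu\nu\rho\lambda}\,\hat{\mathcal J}^{\nu\rho}p^\lambda}{2\sqrt{-p^2}}
\end{equation}
is therefore independent of the origin. It is a continuous, BMS-covariant function of the cut, and (IV) fixes it uniquely within the class considered. The proposal of~\cite{CN} lacks the second term in~\eqref{Jint}. By the calculation following~\eqref{test}, it is discontinuous in the presence of radiation.

The arguments for $\alpha=0$ and $\alpha=1$ thus describe two restrictions of the same nonlocal charge, one to electric cuts and the other to Lorentz generators. Some questions remain. We have no criterion that fixes $\beta$, and our classifications do not cover terms that depend on the news or, for proper super-Lorentz generators, on the mass aspect. Our results concern finite cuts, so they do not address the divergences that tails produce at spatial infinity~\cite{CR}. They are also classical. They determine which intrinsic angular momentum should be quantized within a broad class, but they do not determine its spectrum.

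\begin{thebibliography}{99}

\bibitem{COS} G.~Comp\`ere, R.~Oliveri and A.~Seraj, JHEP \textbf{10} (2020) 116, arXiv:1912.03164.

\bibitem{EN} A.~Elhashash and D.~A.~Nichols, arXiv:2101.12228.

\bibitem{CN} G.~Comp\`ere and D.~A.~Nichols, \emph{Classical and quantized general-relativistic angular momentum}, arXiv:2103.17103.

\bibitem{CL} M.~Campiglia and A.~Laddha, JHEP \textbf{04} (2015) 076, arXiv:1502.02318.

\bibitem{CFR18} G.~Comp\`ere, A.~Fiorucci and R.~Ruzziconi, JHEP \textbf{11} (2018) 200, arXiv:1810.00377.

\bibitem{CP} M.~Campiglia and J.~Peraza, Phys. Rev. D \textbf{101}, 104039 (2020), arXiv:2002.06691.

\bibitem{CFR20} G.~Comp\`ere, A.~Fiorucci and R.~Ruzziconi, JHEP \textbf{10} (2020) 205, arXiv:2004.10769.

\bibitem{cont} P.-N.~Chen, D.~E.~Paraizo, R.~M.~Wald, M.-T.~Wang, Y.-K.~Wang and S.-T.~Yau, Class. Quantum Grav. \textbf{40}, 025007 (2023), arXiv:2207.04590.

\bibitem{DS} T.~Dray and M.~Streubel, Class. Quantum Grav. \textbf{1}, 15 (1984).

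\bibitem{WZ} R.~M.~Wald and A.~Zoupas, Phys. Rev. D \textbf{61}, 084027 (2000), arXiv:gr-qc/9911095.

\bibitem{RS24b} A.~Rignon-Bret and S.~Speziale, \emph{Center-less BMS charge algebra}, arXiv:2405.01526.

\bibitem{FPS} \'E.~\'E.~Flanagan, K.~Prabhu and I.~Shehzad, \emph{Extensions of the asymptotic symmetry algebra of general relativity}, arXiv:1910.04557.

\bibitem{RS24a} A.~Rignon-Bret and S.~Speziale, \emph{General covariance and boundary symmetry algebras}, arXiv:2403.00730.

\bibitem{RS26} A.~Rignon-Bret and S.~Speziale, \emph{Null infinity as an expanding horizon: symmetry groups and the comparison with physical null hypersurfaces}, arXiv:2612.04252.

\bibitem{CR} G.~Comp\`ere and S.~Robert, \emph{Conservation law of super-Lorentz charges across spatial infinity}, arXiv:2606.26848.

\bibitem{FN} \'E.~\'E.~Flanagan and D.~A.~Nichols, Phys. Rev. D \textbf{95}, 044002 (2017), arXiv:1510.03386.

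\bibitem{CLong} G.~Comp\`ere and J.~Long, JHEP \textbf{07} (2016) 137, arXiv:1601.04958.

\bibitem{BT16} G.~Barnich and C.~Troessaert, \emph{Finite BMS transformations}, arXiv:1601.04090.

\bibitem{FOPS} L.~Freidel, R.~Oliveri, D.~Pranzetti and S.~Speziale, JHEP \textbf{07} (2021) 170, arXiv:2104.05793.

\bibitem{ADK} A.~Ashtekar, T.~De~Lorenzo and N.~Khera, Phys. Rev. D \textbf{101}, 044005 (2020), arXiv:1910.02907.

\bibitem{BT13} G.~Barnich and C.~Troessaert, JHEP \textbf{11} (2013) 003, arXiv:1309.0794.

\bibitem{GGV} I.~M.~Gel'fand, M.~I.~Graev and N.~Ya.~Vilenkin, \emph{Generalized Functions}, Vol.~5 (Academic Press, New York, 1966), Chap.~III.

\bibitem{SZ} B.~Sun and C.-B.~Zhu, Ann. of Math. \textbf{175}, 23 (2012), arXiv:0903.1413.

\bibitem{Oksak} A.~I.~Oksak, Commun. Math. Phys. \textbf{29}, 189 (1973).

\bibitem{Loke} H.~Y.~Loke, Pacific J. Math. \textbf{197}, 119 (2001).

\bibitem{CWWY} P.-N.~Chen, M.-T.~Wang, Y.-K.~Wang and S.-T.~Yau, Adv. Theor. Math. Phys. \textbf{25}, 777 (2021), arXiv:2102.03235; Commun. Math. Phys. \textbf{393}, 1411 (2022), arXiv:2107.05316.

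\bibitem{JP} R.~Javadinezhad and M.~Porrati, \emph{Three puzzles with covariance and supertranslation invariance of angular momentum flux (with solutions)}, arXiv:2312.02458.

\end{thebibliography}

\end{document}
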